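# Maximum Clique in Disk Graphs: A Deterministic Near-Linear Approximation Scheme and a $2^{O(\sqrt n\log n)}$ Exact Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ disks of arbitrary radii, we compute a $(1-\varepsilon)$-approximate maximum clique of their intersection graph deterministically in time $(1/\varepsilon)^{O(1/\varepsilon)}\,n\log^3 n$. Near-linear time was previously known only for a bounded number of distinct radii, and only with randomization. For arbitrary radii, the best scheme was randomized and took time $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$. We also compute an exact maximum clique in time $2^{O(\sqrt n\log n)}$, improving on $2^{\tilde O(n^{2/3})}$.

Both results come from a structure theorem: every clique of $k$ disks lies in a union of two cliques that is described by $O(\sqrt k)$ disks and directions. The description is read off a short non-contractible curve in the projective plane.

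## 1. Introduction

The input is a set of $n$ distinct closed disks in the plane, given by their centres and positive radii. A *clique* is a set of pairwise intersecting disks. Let $\omega$ be the maximum size of a clique and $t$ the number of distinct radii. We work in the real RAM with square roots.

### Previous results

Clark, Colbourn and Johnson [7] solved the problem for unit disks in polynomial time. They reduced it to *co-bipartite* instances (unions of two cliques), which are solved by bipartite matching. For general disks, neither a polynomial algorithm nor NP-hardness is known. To our knowledge, the best bounds are the following.

| Radii | Guarantee | Time | Source |
|---|---|---|---|
| unit | $1-\varepsilon$, Monte Carlo | $O(\varepsilon^{-2}n\log n)$ | Gao et al. [10] |
| $t$ distinct | $1-\varepsilon$, Monte Carlo | $\tilde O((t/\varepsilon)^{O(t)}n)$ | Gao et al. [10] |
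| arbitrary | $1-\varepsilon$, Monte Carlo | $2^{\tilde O(1/\varepsilon^3)}n^{O(1)}$ | Bonamy et al. [5] |
| arbitrary | $1-\varepsilon$, deterministic | $n^{\tilde O(1/\varepsilon^3)}$ | Bonamy et al. [5] |
| $t$ distinct | exact | $2^t n^{2t+O(1)}$ | Keil and Mondal [11] |
| arbitrary | exact | $2^{\tilde O(n^{2/3})}$ | Bonnet et al. [6], also [5] |

The results for arbitrary radii use the fact that the complement of a disk graph contains no induced disjoint union of two odd cycles. Dvořák and Pekárek [8] extended the randomized scheme to wider graph classes along these lines. Our approach is different.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1/2]$, a clique of size at least $(1-\varepsilon)\omega$ can be computed deterministically in time
$$O(n\log n)+(1/\varepsilon)^{O(\min\{t,\,1/\varepsilon\})}\cdot n\log^3(2\omega).$$

**Theorem 2.** A maximum clique, or a maximum-weight clique for given nonnegative weights, can be computed deterministically in time
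$$O(n\log n)+(2\omega)^{O(\min\{t,\,\sqrt\omega\})}\cdot n.$$
In particular, the time is $2^{O(\sqrt n\log n)}$, and it is polynomial when $\omega=O((\log n/\log\log n)^2)$.

Theorem 1 removes both the restriction on the number of radii and the randomization from the parameterized scheme of Gao et al. Compared with [5], it lowers the exponent from $\tilde O(1/\varepsilon^3)$ to $O(\varepsilon^{-1}\log\varepsilon^{-1})$ and makes the dependence on $n$ near-linear. To our knowledge, it is the first deterministic efficient polynomial-time approximation scheme for the problem. Theorem 2 lowers the exponent of the best exact algorithm from $\tilde O(n^{2/3})$ to $\tilde O(n^{1/2})$.

Like the algorithms of [10, 11], and unlike those of [5, 6], ours need the disks and not just the graph. We do not improve the factor $\varepsilon^{-2}$ that [10] obtains for unit disks, and we do not decide whether the general problem is in P.

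Sections 2 and 3 prove the structure theorem. Section 4 derives Theorem 2, and Sections 5–7 prove Theorem 1.

## 2. Certificates

Let $B$ be the closed unit disk centred at the origin, with boundary $S^1$. For a disk $D$ with centre $c_D$ and radius $r_D$, define the affine function
$$s_D(u)=c_D\cdot u+r_D\qquad(u\in B).$$
On $S^1$ this is the support function of $D$. The minimum of $s_D(u)+s_E(-u)$ over $S^1$ is $r_D+r_E-|c_D-c_E|$. Therefore
$$D\cap E=\emptyset\iff s_D(u)+s_E(-u)<0\ \text{ for some }u\in S^1.\tag{1}$$
If $D\ne E$, then $s_D-s_E$ is a nonzero affine function, so it has at most two zeros on $S^1$.

For a finite nonempty set $X$ of disks, put $f_X=\min_{D\in X}s_D$. For $W\subseteq S^1$, define
$$C(X,W)=\{E:\ E\text{ meets every disk of }X,\ \text{ and }\ s_E\ge f_X\text{ on }W\}.$$
The second condition says that in each direction of $W$, the disk $E$ reaches at least as far as some disk of $X$.

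**Lemma 3.** If $W\cup(-W)=S^1$, then $C(X,W)$ and $C(X,-W)$ are cliques.

*Proof.* By symmetry it suffices to treat $C(X,W)$. Suppose $E,E'\in C(X,W)$ are disjoint. By (1), $s_E(u)+s_{E'}(-u)<0$ for some $u\in S^1$. Exchanging $(E,u)$ with $(E',-u)$ if necessary, assume $u\in W$. Some $D\in X$ has $s_D(u)\le s_E(u)$. Then $s_D(u)+s_{E'}(-u)<0$, so $E'$ misses $D$, a contradiction. ∎

Let $Q$ be a finite set of disks. A direction $u\in S^1$ is *critical for $Q$* if $u=\pm(1,0)$, or if $s_D(v)=s_{D'}(v)$ for some distinct $D,D'\in Q$ and some $v\in\{u,-u\}$. There are $O(|Q|^2)$ critical directions.

A *certificate of order $\ell$ over $Q$* is a pair $(X,W)$ such that:

- $X$ is a nonempty subset of $Q$ with $|X|\le\ell$;
- $W$ is a union of at most $\ell$ closed arcs of positive length whose endpoints are critical for $Q$;
- $W\cup(-W)=S^1$.

The certificate *captures* the disks of $C(X,W)\cup C(X,-W)$. By Lemma 3, they form a co-bipartite instance.

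All certificates of order $\ell$ over $Q$ can be listed in time $(2|Q|)^{O(\ell)}$. Membership of $E$ in $C(X,W)$ can be tested in time $O(\ell^2)$. To do so, cut $W$ at the zeros of the functions $s_E-s_D$ with $D\in X\setminus\{E\}$, and test one interior direction of each piece.

**Theorem 4 (structure theorem).** Let $K$ be a nonempty clique with at most $t$ distinct radii. Some certificate of order $\min\{2t,2\sqrt{|K|}\}$ over $K$ captures all of $K$.

The bound $2t$ is essentially the observation of Keil and Mondal [11], who guess the leftmost and rightmost disk of each radius. The square-root bound is new.

## 3. A short curve in the projective plane

We prove a stronger statement, which we also need for the approximation scheme.

**Lemma 5.** Let $R$ be a finite nonempty set of disks with at most $t$ distinct radii, not necessarily a clique. There exist an integer $\ell\le\min\{2t,2\sqrt{|R|}\}$, a certificate $(X,W)$ of order $\ell$ over $R$, and a set $Y\subseteq B$ with $|Y|\le2\ell$, such that for every disk $E$,
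$$s_E\ge f_R\text{ on }Y\quad\Longrightarrow\quad\big(s_E\ge f_X\text{ on }W\big)\ \text{ or }\ \big(s_E\ge f_X\text{ on }-W\big).$$

Theorem 4 follows by taking $R=K$. Every $E\in K$ meets all disks of $X\subseteq K$ and satisfies $s_E\ge f_K$ everywhere.

We use three standard topological facts.

- **(T1)** If a connected set $Z$ is covered by finitely many closed sets, then those that meet $Z$ have a connected intersection graph.
- **(T2)** The sphere $S^2$ is unicoherent: if it is the union of two closed connected sets, then their intersection is connected.
- **(T3)** Any two non-contractible loops in the projective plane intersect.

No general position assumption is needed.

*Proof of Lemma 5.*

**Step 1: a symmetric cover of the sphere.** For $D\in R$, let
$$F_D=\{u\in B:s_D(u)=f_R(u)\}.$$
These sets are compact and convex, and they cover $B$. Lift $B$ homeomorphically to the closed upper hemisphere of $S^2$ by
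$$u\mapsto\hat u=\big(u,\sqrt{1-|u|^2}\big),$$
and identify $S^1$ with the equator.

For each $D$ with $F_D\neq\emptyset$, create an *upper tile* $\hat F_D$ and a *lower tile* $-\hat F_D$. Tiles are labelled by their disk and sign, and tiles with different labels count as different even if they coincide as sets. There are at most $2|R|$ tiles. They are closed and connected, and they cover $S^2$.

Let $N$ be the intersection graph of the tiles, and let $d$ be its graph distance. By (T1), $N$ is connected. The antipodal map gives an automorphism $a\mapsto-a$ of $N$ with no fixed vertex. Set
$$\ell=\min_a d(a,-a)\ge1,$$
and fix a path $a_0,a_1,\dots,a_\ell=-a_0$ in $N$.

**Step 2: $\ell\le2t$.** Consider the horizontal diameter of $B$. Among the disks of one radius, the minimum of $s_D$ along this diameter is always attained by one of two disks: one with leftmost centre and one with rightmost centre. So at most $2t$ upper tiles cover the lift of the diameter, which is an arc from $-e$ to $e=(1,0,0)$.

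By (T1), there is a path with at most $2t-1$ edges from an upper tile $a\ni-e$ to an upper tile $b\ni e$. The tiles $b$ and $-a$ share the point $e$. Hence $d(a,-a)\le2t$.

**Step 3: $\ell\le2\sqrt{|R|}$.** We adapt the classical layer-counting argument for short non-contractible cycles; compare Albertson and Hutchinson [1].

Let $\Lambda_i=\{a:d(a_0,a)=i\}$ and $b_i=-a_{\ell-i}$. Both $(a_i)$ and $(b_i)$ are shortest paths from $a_0$ to $a_\ell$, so $a_i,b_i\in\Lambda_i$. Fix $i$ with $0<i<\ell$. We claim that $a_i$ and $b_i$ are joined by a path inside $\Lambda_i$.

Delete $\Lambda_0,\dots,\Lambda_{i-1}$ from $N$, and let $\mathcal C$ be the component that contains $a_\ell$. It contains $a_i$ and $b_i$. Let $\mathcal A$ be the set of all tiles outside $\mathcal C$. Then $\mathcal A$ induces a connected subgraph of $N$, because the deleted layers do, and every remaining component has an edge to them.

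The sets $\bigcup\mathcal A$ and $\bigcup\mathcal C$ are therefore closed and connected, and they cover $S^2$. By (T2), their intersection $Z$ is connected.

Each point of $Z$ lies in a tile $c\in\mathcal C$ and a tile $a\in\mathcal A$. These two tiles are adjacent, so $a$ is in a deleted layer and $c\in\Lambda_i$. Thus the tiles of $\Lambda_i$ cover $Z$. Moreover, $Z$ contains the nonempty sets $a_{i-1}\cap a_i$ and $b_{i-1}\cap b_i$. The claim now follows from (T1).

By the minimality of $\ell$,
$$d(a_i,b_i)\ge d(a_i,-a_i)-d(-a_i,-a_{\ell-i})\ge\ell-|\ell-2i|=2\min\{i,\ell-i\}.$$
So $|\Lambda_i|\ge2\min\{i,\ell-i\}+1$, which also holds for $i=0$ and $i=\ell$. Summing over $i$ gives
$$2|R|\ge2\lfloor\ell^2/4\rfloor+\ell+1\ge\ell^2/2.$$

**Step 4: the curve.** For $1\le i\le\ell$, choose a point $p_i\in a_{i-1}\cap a_i$ that is critical for $R$ if it lies on the equator. This is always possible:

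- If the two tiles have the same sign, they belong to distinct disks. Every common point on the equator is then critical.
- If they have opposite signs, their intersection is a nonempty closed subset of $S^1$. If it is all of $S^1$, take $(1,0)$. Otherwise take one of its boundary points relative to $S^1$. Up to sign, this is a relative boundary point of some $F_D\cap S^1$, and at such a point $s_D$ equals $s_{D'}$ for another disk $D'\in R$.

Put $p_0=-p_\ell\in a_0$. For $0\le i<\ell$, write $a_i=\sigma_i\hat F_{D_i}$ with $\sigma_i\in\{+1,-1\}$. Since $p_i,p_{i+1}\in a_i$, there are $u_i,v_i\in F_{D_i}$ with $p_i=\sigma_i\hat u_i$ and $p_{i+1}=\sigma_i\hat v_i$. The segment $I_i=[u_i,v_i]$ lies in $F_{D_i}$ by convexity. Define
$$X=\{D_i:0\le i<\ell\},\qquad Y=\{u_i,v_i:0\le i<\ell\},\qquad\Gamma=\bigcup_{0\le i<\ell}\big(\hat I_i\cup-\hat I_i\big).$$

The arcs $\sigma_i\hat I_i$ concatenate to a path $\gamma$ from $p_0$ to $-p_0$, and $\Gamma=\gamma\cup-\gamma$. A segment in $B$ can meet $S^1$ only at its endpoints. Hence $\Gamma\cap S^1$ is a symmetric subset of $\{\pm p_1,\dots,\pm p_\ell\}$, and all its points are critical. It is nonempty, because $\gamma$ joins two antipodal points.

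**Step 5: the set $W$.** The components of $S^2\setminus\Gamma$ are open and path-connected. None of them contains two antipodal points. Indeed, a path between such points that avoids $\Gamma$ would project to a non-contractible loop in the projective plane. This loop would be disjoint from the non-contractible loop given by $\gamma$, contradicting (T3).

The antipodal map therefore pairs up the components. Colour one component of each pair $+1$ and the other $-1$. This gives a locally constant function $\chi:S^2\setminus\Gamma\to\{+1,-1\}$ with $\chi(-p)=-\chi(p)$.

The set $S^1\setminus\Gamma$ consists of at most $2\ell$ open arcs, half of each colour. Let $W$ be the union of the closures of the arcs coloured $+1$. Then $-W$ is the union of the closures of the arcs coloured $-1$. So $(X,W)$ is a certificate of order $\ell$ over $R$.

**Step 6: the implication.** Suppose $s_E\ge f_R$ on $Y$. At both endpoints of $I_i$ we have $s_E\ge f_R=s_{D_i}$. Since $s_E$ and $s_{D_i}$ are affine, $s_E\ge s_{D_i}\ge f_X$ on all of $I_i$. Consequently the set
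$$U=\{u\in\operatorname{int}B:s_E(u)<f_X(u)\}=\operatorname{int}B\ \cap\bigcap_{D\in X}\{u:s_E(u)<s_D(u)\}$$
avoids every $I_i$. It is also convex.

Within the open upper hemisphere, $\Gamma$ consists only of points of the arcs $\hat I_i$. Hence $\hat U$ is a connected, possibly empty, subset of $S^2\setminus\Gamma$. So some colour $\sigma\in\{+1,-1\}$ does not occur on $\hat U$.

Let $u\in S^1\setminus\Gamma$ have colour $\sigma$. All points of $\operatorname{int}B$ close enough to $u$ have lifts of colour $\sigma$, so they lie outside $U$. By continuity, $s_E(u)\ge f_X(u)$. Taking closures gives $s_E\ge f_X$ on $\sigma W$. ∎

## 4. The exact algorithm

We first reduce to instances of size $O(\omega)$ by a standard separator recursion. The *ply* of a set of disks is the largest number of them with a common point, so it is at most $\omega$.

**Fact A (Eppstein, Miller and Teng [9]).** There is a constant $c\ge1$ such that, for $m$ disks of ply at most $k$, one can find in deterministic $O(m)$ time a circle or line that meets at most $c\sqrt{km}$ disks and has at most $4m/5$ disks strictly on each side. The ply can be approximated within a constant factor in deterministic $O(m\log m)$ time.

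**Lemma 6.** There is an absolute constant $c_1\ge1$ such that, in deterministic $O(n\log n)$ time, one can compute subsets of the input, called *pieces*, with these properties:

- each piece has at most $c_1\omega$ disks;
- the total size of the pieces is $O(n)$;
- every clique is contained in some piece.

*Proof.* Compute an upper bound $k=O(\omega)$ on the ply. A set of $m\le100c^2k$ disks is a piece. Split a larger set by Fact A into two children, and recurse. Each child consists of the disks strictly on one side, together with all disks that meet the separator.

Disks strictly on opposite sides are disjoint, so every clique survives in a child. Each child has at most $0.9m$ disks, so the depth is $O(\log n)$.

The two children have total size at most $m(1+c\sqrt{k/m})$. Give the root mass $n$, and divide the mass of each node between its children in proportion to their sizes. The ratio of size to mass at any node is then at most $\prod_j(1+c\sqrt{k/m_j})$, where the $m_j$ are the sizes of its proper ancestors. These sizes exceed $100c^2k$ and decrease geometrically, so the product is $O(1)$.

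Hence the pieces have total size $O(n)$, and so does each level of the recursion. The time bound follows. ∎

*Proof of Theorem 2.* For each piece $A$, with $m=|A|$, list all certificates of order $\min\{2t,2\sqrt m\}$ over $A$. For each certificate, compute the disks of $A$ that it captures.

By Lemma 3, the disjointness graph of these disks is bipartite. A maximum-weight independent set in that graph, which is a maximum-weight clique of the captured disks, can be found in $m^{O(1)}$ time by a minimum cut. Return the best clique found.

An optimal clique lies in some piece, and by Theorem 4 one of the listed certificates captures it. So the output is optimal. There are $O(n)$ pieces, and each takes time $(2\omega)^{O(\min\{t,\sqrt\omega\})}$. ∎

## 5. Few certificates suffice for approximation

We now show that if we may lose $\eta m$ out of $m$ disks, then the number of certificates can be made independent of $m$. We use two classical results. A halfspace *splits* a set if it contains some but not all of its points.

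**Fact B (Matoušek [12]).** Given $m$ points in $\mathbb R^4$ and $\beta\in(0,1/2]$, one can partition them in deterministic $O(m\log(1/\beta))$ time into $(1/\beta)^{O(1)}$ classes, so that the classes split by any open halfspace contain at most $\beta m$ points in total.

This form follows from the simplicial partition theorem with a constant parameter $r$. That theorem gives, in linear time, $O(r)$ classes of size $O(m/r)$, of which any halfspace splits $O(r^{3/4})$. For large enough $r$, the split classes contain at most half of the points. Apply it recursively $\lceil\log_2(1/\beta)\rceil$ times, dividing sets of constant size into singletons.

**Fact C (Matoušek, Seidel and Welzl [13]).** There is a constant $c_0\ge1$ with the following property. For every finite nonempty multiset $P\subset\mathbb R^3$ and every $\delta\in(0,1)$, some nonempty subset of $P$ with at most $c_0/\delta$ points meets every open halfspace that contains more than $\delta|P|$ points of $P$.

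Multisets and degenerate sets reduce to general position, since a sufficiently small perturbation preserves every subset cut off by an open halfspace. We use Fact C only in the analysis.

**Lemma 7.** Let $A$ be a set of $m$ disks with at most $t$ distinct radii. Let $\eta\in(0,1/2]$ and $\ell_0=\min\{2t,24c_0/\eta\}$. In deterministic $O(m\log(1/\eta))$ time one can compute a set $Q\subseteq A$ of size $(1/\eta)^{O(1)}$ with the following property. For every clique $K\subseteq A$, some certificate of order $\ell_0$ over $Q$ captures all but at most $\eta m$ disks of $K$.

*Proof.* Put $\delta=\eta^2/(144c_0)$, so that $2\sqrt{c_0/\delta}=24c_0/\eta$.

**Construction of $Q$.** Map each disk $E$ to the point $(c_E,\ r_E,\ |c_E|^2-r_E^2)\in\mathbb R^4$. For fixed $u$ and $z$, the condition $s_E(u)<z$ defines an open halfspace. For a fixed disk $F$, so does the condition $E\cap F=\emptyset$, because it reads
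$$(|c_E|^2-r_E^2)-2c_E\cdot c_F-2r_Er_F+(|c_F|^2-r_F^2)>0.$$

Apply Fact B with $\beta=\delta^2$, and pick one representative disk from each class. Let $Q$ be the set of representatives, and let $\rho(E)$ be the representative of the class of $E$. Then:

> $(\ast)$ For each condition of either kind above, at most $\delta^2m$ disks $E\in A$ are such that exactly one of $E$ and $\rho(E)$ satisfies it.

Call $E\in A$ *typical* if at most $\delta m$ disks of $A$ meet $E$ but miss $\rho(E)$. Apply $(\ast)$ to each $F\in A$. This shows that there are at most $\delta^2m^2$ pairs $(E,F)$ in which $F$ meets $E$ and misses $\rho(E)$. Hence at most $\delta m$ disks are not typical.

**Choice of the certificate.** Let $K\subseteq A$ be a clique, and let $K'$ be the set of its typical disks. If $K'$ is empty, then $|K|\le\delta m$ and any certificate will do.

Otherwise, apply Fact C to the multiset of points $(c_{\rho(E)},r_{\rho(E)})$ with $E\in K'$. We obtain a nonempty set $R\subseteq\rho(K')\subseteq Q$ with $|R|\le c_0/\delta$. For each $u\in B$, the open halfspace $\{(c,r):c\cdot u+r<f_R(u)\}$ contains no disk of $R$. Therefore
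$$\big|\{E\in K':s_{\rho(E)}(u)<f_R(u)\}\big|\le\delta m.$$
Together with $(\ast)$, this gives
$$\big|\{E\in K':s_E(u)<f_R(u)\}\big|\le\delta m+\delta^2m\le2\delta m.\tag{2}$$

Apply Lemma 5 to $R$. It gives a certificate $(X,W)$ of order $\ell_0$ over $R$, hence over $Q$, and a set $Y$ with $|Y|\le2\ell_0$.

**Counting the loss.** Discard the following disks from $K$.

1. The disks that are not typical. There are at most $\delta m$.
2. The disks that miss some $D\in X$. Each $D\in X$ equals $\rho(E)$ for a typical $E\in K$, and every disk of $K$ meets $E$. So at most $\delta m$ disks of $K$ miss $D$. This discards at most $\ell_0\delta m$ disks in total.
3. The disks $E\in K'$ with $s_E(u)<f_R(u)$ for some $u\in Y$. By (2), there are at most $4\ell_0\delta m$.

Every remaining disk $E$ meets all of $X$ and satisfies $s_E\ge f_R$ on $Y$. By Lemma 5, it is captured. The number of discarded disks is at most
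$$6\ell_0\delta m\le6\cdot\frac{24c_0}{\eta}\cdot\frac{\eta^2}{144c_0}\,m=\eta m.\qquad∎$$

## 6. Co-bipartite instances without randomization

Gao et al. [10] approximate co-bipartite instances in near-linear expected time, using a randomized dynamic Voronoi structure. We give a deterministic substitute.

For disjoint sets $A_1,A_2$ of disks, let $H(A_1,A_2)$ be the bipartite graph that joins $x\in A_1$ to $y\in A_2$ when $x\cap y=\emptyset$. Put $m=|A_1|+|A_2|$.

**Lemma 8.** An inclusion-maximal matching of $H(A_1,A_2)$ can be computed deterministically in $O(m\log^3(2m))$ time.

*Proof.* Rotate $u$ once around $S^1$. Among the disks not yet matched, maintain the disk $x\in A_1$ that minimizes $s_x(u)$ and the disk $y\in A_2$ that minimizes $s_y(-u)$. Break ties by the order just after the current direction. Whenever $x$ and $y$ are disjoint, match them, delete both, and recompute the minimizers before rotating further. Stop early if one side becomes empty.

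Suppose two disjoint disks $x'\in A_1$ and $y'\in A_2$ both remain at the end. By (1), $s_{x'}(u)+s_{y'}(-u)<0$ on an open arc. On that arc the two minimizers satisfy the same inequality, so they are disjoint. But the rotation proceeds only while the minimizers intersect. Hence the matching is maximal.

We maintain each minimizer with a kinetic tournament [4]. This is a balanced binary tree over the disks in which each node stores the minimizer, or *winner*, of its subtree. A priority queue holds, for each node, the next direction at which the winners of its children change order. Simultaneous events are processed bottom-up. Each change of a winner costs $O(\log(2m))$ time, and each deletion updates $O(\log(2m))$ nodes.

Consider a node with $\nu$ leaves, and list its successive winners on intervals of positive length. This list has no subsequence $a,b,a,b,a$ with $a\ne b$. Otherwise, since deletions are permanent, both disks would be present from the start through the fourth term, and their functions would agree in three directions.

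The list is thus a Davenport–Schinzel sequence of order 3, so it has length $O(\nu\log(2\nu))$ [3]. Summing over all nodes gives $O(m\log^2(2m))$ changes of winners. The time bound follows. ∎

The next lemma uses an auction in the style of Assadi, Liu and Tarjan [2]. It extracts a vertex cover at a sparse level, as in [10].

**Lemma 9.** Let $A_1,A_2$ be disjoint cliques, and let $\omega'$ be the maximum size of a clique in $A_1\cup A_2$. For $\eta\in(0,1/2]$, a clique of size at least $\omega'-\eta m$ can be computed deterministically in $O(\eta^{-3}m\log^3(2m))$ time.

*Proof.* Assume $m\ge1$. Let $H=H(A_1,A_2)$ and $h=\lceil2/\eta\rceil$. We maintain a matching $M$ of $H$, initially empty. Each $y\in A_2$ has a level $\lambda(y)\in\{0,\dots,h\}$, initially $0$.

A *round* starts by letting $F$ be the set of unmatched vertices of $A_1$. It then runs stages $j=0,\dots,h-1$. Stage $j$ uses Lemma 8 to compute a maximal matching between $F$ and the vertices currently at level $j$. For each edge $xy$ of this matching, do the following.

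- If $y$ has a partner in $M$, remove that edge from $M$. The old partner is *evicted*, and it is not added to $F$ in this round.
- Add $xy$ to $M$, set $\lambda(y)=j+1$, and remove $x$ from $F$.

Stop after the first round with at most $m/h$ level increments. There are at most $hm$ increments overall, so there are at most $h^2+1$ rounds. Lemma 8 is called $O(h^3)$ times, which gives the running time.

Levels never decrease, and $y$ is matched exactly when $\lambda(y)\ge1$. By induction on $j$, using maximality, at the start of stage $j$ every neighbour of a vertex of $F$ has level at least $j$. At the end of the round, every such neighbour has level $h$. Also, $\lambda(y)$ does not change while $y$ keeps its partner. So on termination:

- **(a)** if $xy\in M$, then every neighbour of $x$ has level at least $\lambda(y)-1$;
- **(b)** if $x\in A_1$ is unmatched and was not evicted in the last round, then all its neighbours have level $h$.

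Choose $j\in\{1,\dots,h\}$ such that at most $m/h$ vertices have level $j$. Let $V$ consist of:

- the vertices of $A_2$ with level at least $j$;
- the vertices of $A_1$ whose partner has level at most $j$;
- the vertices evicted in the last round.

Then $V$ is a vertex cover of $H$. To see this, let $xy'$ be an edge with $\lambda(y')\le j-1$. If $x$ is unmatched, then by (b) it was evicted in the last round. If $x$ has partner $y$, then (a) gives $\lambda(y)\le\lambda(y')+1\le j$. In both cases $x\in V$.

An edge of $M$ has both ends in $V$ only if its end in $A_2$ has level $j$. The last round evicts at most $m/h$ vertices. Hence
$$|V|\le|M|+2m/h\le|M|+\eta m.$$
Every clique omits an end of each edge of $M$, so $\omega'\le m-|M|$. Therefore $(A_1\cup A_2)\setminus V$ is a clique of size at least $\omega'-\eta m$. ∎

## 7. Proof of Theorem 1

Compute the pieces of Lemma 6, and put $\eta=\varepsilon/(2c_1)$. Process each piece $A$ as follows.

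1. Compute the set $Q$ of Lemma 7.
2. For each certificate $(X,W)$ of order $\ell_0=\min\{2t,24c_0/\eta\}$ over $Q$, compute
$$A_1=A\cap C(X,W),\qquad A_2=\big(A\cap C(X,-W)\big)\setminus A_1.$$
3. By Lemma 3, $A_1$ and $A_2$ are cliques. Apply Lemma 9 to them with parameter $\eta$.

Return the largest clique found.

**Correctness.** Some piece $A$, of size $m\le c_1\omega$, contains a maximum clique. By Lemma 7, one of its certificates captures a clique of size at least $\omega-\eta m$. For that certificate, Lemma 9 returns a clique of size at least
$$\omega-2\eta m\ge(1-\varepsilon)\omega.$$

**Running time.** Each piece has
$$(2|Q|)^{O(\ell_0)}=(1/\varepsilon)^{O(\min\{t,1/\varepsilon\})}$$
certificates. In a piece of size $m$, each certificate takes time $O(m\ell_0^2+\eta^{-3}m\log^3(2m))$. The pieces have size $O(\omega)$ each and total size $O(n)$, and they are computed in $O(n\log n)$ time. Summing over the pieces gives the stated bound. Every step is deterministic. ∎
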